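\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dive}{\operatorname{div}}

\title[Dynamic formation of microstructure]{On the dynamic formation of microstructure in nonlinear viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of Kelvin-Voigt solids with nonconvex stored energy. Ball asked whether their orbits generically realize minimizing sequences, in particular when no minimizer exists. For the scalar viscoelastic bar on an elastic foundation this is known never to happen. We prove that it does happen, for a residual set of initial data and without forcing, in two settings: low-energy shear motions of finite-strain solids with frame-indifferent viscosity, and general motions of a clamped three-dimensional elastomer with a director. The energy tends to its unattained infimum and the strain develops infinitely fine oscillations. For linear viscosity and arbitrary coercive energies with bounded Hessian, in every dimension, we show that orbits contain local minimizing sequences under generic disturbances decaying like $\exp(-\sqrt t/2)$. If the material has no metastable states, they minimize globally. Inertia is allowed throughout. Our main tools are laminated solutions, a virial identity, and Baire's theorem.
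\end{abstract}

\maketitle

\section{Introduction}

The deformation $y:[0,\infty)\times\Omega\to\R^d$ of a simple viscoelastic solid in the Kelvin-Voigt rheology is governed by
\begin{align}\label{eq:intro}
\rho\,\partial_t^2y-\dive\Big(\partial_FW(\nabla y)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y)\Big)=f\quad\text{in }[0,\infty)\times\Omega .
\end{align}
Here $W$ is the stored energy density, $R$ is the dissipation potential, $f$ is a body force, and $\rho\ge0$ is the mass density. For $\rho=0$, the system is a gradient flow of the elastic energy \cite{MOS}. Friedrich and Kru\v z\'ik \cite{FK} add a second gradient to the energy, construct this flow at small strains, and derive linear viscoelasticity from it. In that regime the energy is convex and solutions relax to its minimizer, see \cite{Machill}. At any strain, the second gradient makes sets of bounded energy precompact in $W^{1,\infty}$.

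For simple materials with nonconvex $W$ there is no such compactness, and the energy may have no minimizer. The static theory of microstructure \cite{BallJames} describes observed patterns by minimizing sequences with finer and finer oscillations. It rests on the expectation that dissipation drives the body along such a sequence. In the discussion of Problem 13 in his list \cite{Ball}, Ball asks whether dynamic orbits generically realize suitably defined local minimizing sequences, and he singles out the case in which the minimum is not attained.

So far, the rigorous results on local equations have pointed the other way. Ball, Holmes, James, Pego, and Swart \cite{BHJPS} introduced the test problem
\begin{align}\label{eq:bar}
\rho\,\partial_t^2u=\big(Dw(\partial_xu)+\partial_t\partial_xu\big)_x-\alpha u,\qquad w(p)=\tfrac14(|p|^2-1)^2,
\end{align}
for a scalar function $u$ vanishing at $x=0,1$. Its energy has the unattained infimum $0$. They proved that the energy of \emph{no} solution tends to $0$. They obtained a large dense set of minimizing solutions only after replacing the stress by a nonlocal expression. Friesecke and McLeod \cite{FM96,FM97} then showed how \eqref{eq:bar} locks solutions into patterns with finitely many layers. Convergence to equilibrium in one dimension was studied in \cite{AndrewsBall,Pego,BallSenguel}. It can fail, but the counterexamples of Park and Pego \cite{ParkPego} are non-generic and have precompact orbits. In several dimensions, global solutions for linear viscosity are available \cite{Rybka,FD}, and pattern formation has been explored numerically \cite{SwartHolmes}. It is also known that oscillations in a sequence of initial data persist \cite{Serre,Theil,Tzavaras}. We are not aware of an earlier proof that a single orbit of a local viscoelastic system generates a minimizing sequence with microstructure.

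The aim of this paper is to prove that such orbits exist and are typical. Our results are of two kinds.

First, we obtain \emph{global minimization without any forcing}. If $u$ in \eqref{eq:bar} has two components, the conclusion of \cite{BHJPS} is reversed: generic low-energy solutions are minimizing sequences (Theorem \ref{th:shear}). These solutions are exact shear motions of the three-dimensional system \eqref{eq:intro}, with frame-indifferent $W$ and $R$. Theorem \ref{th:director} gives the same conclusion for a clamped elastomer with a director, on any bounded Lipschitz domain in $\R^3$. There, no foundation is present, and the initial data are generic in the whole energy space.

Second, we address Ball's question for \emph{general energies} and linear viscosity, in any dimension. Generic orbits cannot converge to strains violating the Legendre-Hadamard condition. Under generic, rapidly decaying disturbances, they contain local minimizing sequences (Theorem \ref{th:general}). If the material has no metastable states, the energy then tends to its infimum (Theorem \ref{th:global}).

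The mechanism behind the first two theorems is the following. In the scalar bar the wells are isolated, and a material point cannot change its well at low energy. If the wells form a circle, the strain can rotate. A rapidly oscillating rotation decays under tension and grows under compression. A virial identity shows that the time integral of the compression dominates the time integral of the energy. On the other hand, neighboring layers of the oscillation stay ordered, so their average separation grows at most linearly in time. Together, these facts bound $\int_0^T\E\,dt$ by a multiple of $\log T$, where $\E$ denotes the energy.

Several ingredients have predecessors. Generic minimization was studied for nonlocal models in \cite{BHJPS}. The change of variables \eqref{eq:q} goes back to Andrews \cite{Andrews} and Pego \cite{Pego}. Our laminated system is a finite version of the effective equations in \cite{Serre,Theil,Tzavaras}. Exponential separation of material points in the unstable phase is used in \cite{ParkPego}, and the idea of leaving a saddle by comparing two perturbed trajectories is familiar from optimization \cite{Jin}.

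The paper is organized as follows. Section \ref{sec:model} contains the models and the main results. In Section \ref{sec:prelim} we introduce laminated solutions and approximate them by true solutions. Section \ref{sec:modes} provides two estimates for ordinary differential equations. The theorems are proved in Section \ref{sec:proofs}.

We write $\|\cdot\|$ for the $L^2$-norm in space, $\sym F=\frac12(F+F^\top)$, $h^-=\max(-h,0)$, and $(p_1,p_2)^\perp=(-p_2,p_1)$. Open and closed balls are denoted by $B$ and $\bar B$. Functions in $H^1(0,T;L^2(\Omega))$ are identified with elements of $L^2(\Omega;H^1(0,T))$, so they are absolutely continuous in $t$ for a.e.\ $x$. A set is \emph{residual} if it contains a countable intersection of open dense sets. In all spaces considered below, residual sets are dense by Baire's theorem.

\section{The model and main results}\label{sec:model}

\subsection{Frame-indifferent shear motions}

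Consider the slab $\Omega=(0,1)\times(\R/\mathbb Z)^2$, clamped at $x_1=0,1$ and attached to an elastic foundation as in \cite{BHJPS}. Thus, $f=-\alpha(y-x)$ in \eqref{eq:intro}, with $\alpha>0$.

\textbf{Dissipation potential:} We take the Newtonian potential
$$R(F,\dot F)=\det F\,|\sym(\dot FF^{-1})|^2 .$$
It is frame indifferent: $R(QF,Q(\dot F+AF))=R(F,\dot F)$ for all rotations $Q$ and skew matrices $A$.

\textbf{Stored energy:} For $p\in\R^2$ let $F_p=\Id+(0,p)\otimes e_1$. Let $W:GL_+(3)\to[0,\infty)$ be frame indifferent, invariant under material rotations about $e_1$, and of class $C^3$ near $\{F_p:|p|=1\}$. Then $w(p):=W(F_p)=\omega(|p|)$ is radial. We assume
\begin{align}\label{ass:shear}
(i)\ \ \omega(0)>0,\ \ \omega(1)=0,\ \ \omega''(1)>0,\qquad (ii)\ \ \partial_{F_{11}}W(F_p)=0\ \text{ for $|p|$ near $1$}.
\end{align}
An isotropic example, which blows up as $\det F\to0$ and has the shear energy $w$ of \eqref{eq:bar}, is
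$$W(F)=\tfrac14\big(|F|^2-(\det F)^2-3\big)^2+\big(\det F-1/\det F\big)^2 .$$
For incompressible materials, (ii) is not needed, since the pressure absorbs this stress component. The total potential energy $\int_\Omega W(\nabla y)+\frac\alpha2|y-x|^2$ has infimum $0$, approached by fine zigzags between $F_p$ and $F_{-p}$ with $|p|=1$. The infimum is not attained because $W(\Id)>0$.

\textbf{Equations of motion:} Let $y(t,x)=x+(0,u(t,x_1))$ with $u(t,x_1)\in\R^2$, and $p=\partial_{x_1}u$. We have $\det F_p=1$, $\dot F_pF_p^{-1}=(0,\dot p)\otimes e_1$, and $F_p^{-\top}e_1=e_1$. Hence $\partial_{\dot F}R\,e_1=(0,\dot p)$. Writing $x$ for $x_1$, we find that \eqref{eq:intro} is equivalent, as long as $|p|$ is near $1$, to
\begin{align}\label{eq:shear}
\rho\,\partial_t^2u=\big(Dw(\partial_xu)+\partial_t\partial_xu\big)_x-\alpha u,\qquad u(t,0)=u(t,1)=0 .
\end{align}
The energy is $\E(t)=\int_0^1\frac\rho2|\partial_tu|^2+w(\partial_xu)+\frac\alpha2|u|^2$. Let $\mathscr U_\eps$ be the set of initial data $(u_0,v_0)\in C^1([0,1];\R^2)\times L^2((0,1);\R^2)$ with $u_0(0)=u_0(1)=0$ and
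$$\big\||u_0'|-1\big\|_{L^\infty}+\|u_0\|+\rho\|v_0\|<\eps .$$
This set is open among data satisfying the boundary conditions. It is nonempty, as it contains tight helices. Here and below, the initial velocity $v_0$ is omitted if $\rho=0$.

\subsection{The multi-dimensional setting}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. For $u(t,x)\in\R^m$ and an internal variable $\theta(t,x)\in\R^l$, $l\ge0$, we consider
\begin{align}\label{eq:system}
\begin{cases}
\rho\,\partial_t^2u-\dive\big(\partial_FW(\nabla u,\theta)+\D\nabla\partial_tu\big)+\alpha u=g+f(t),\\
\partial_t\theta+\partial_\theta W(\nabla u,\theta)=0,\\
u(t)\in u_D+H^1_0(\Omega).
\end{cases}
\end{align}
Here $\rho,\alpha\ge0$, $u_D\in H^1(\Omega)$, $g\in H^{-1}(\Omega)$ is a dead load, and $f$ is a time-dependent disturbance. For $l=0$ this is the standard Kelvin-Voigt system of \cite{Rybka,FD}. We assume that
\begin{align}\label{ass:general}
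\begin{split}
(i)&\ \ W\in C^2(\R^{m\times d}\times\R^l),\quad W\ge0,\quad |D^2W|\le L,\\
(ii)&\ \ \D\text{ is symmetric, positive semidefinite, and }\D[a\otimes\xi,a\otimes\xi]\ge c|a|^2|\xi|^2
\end{split}
\end{align}
for some $L,c>0$. By Plancherel's theorem, (ii) gives $\int_\Omega\D[\nabla v,\nabla v]\ge c\|\nabla v\|^2$ on $H_0^1(\Omega)$. Condition (ii) covers the viscous stress of linearized viscoelasticity derived in \cite{FK}. We set
$$\phi(u,\theta)=\int_\Omega\Big(W(\nabla u,\theta)+\frac\alpha2|u|^2\Big)-\langle g,u\rangle,\qquad \E(t)=\frac\rho2\|\partial_tu(t)\|^2+\phi(u(t),\theta(t)).$$
Initial data $(u_0,v_0,\theta_0)$ belong to the energy space $\mathscr Y=(u_D+H_0^1(\Omega))\times L^2(\Omega)\times L^2(\Omega)$. A \emph{weak solution} solves \eqref{eq:system} in distributions and satisfies $u\in H^1_{\rm loc}([0,\infty);H^1)$ and $\theta\in H^1_{\rm loc}([0,\infty);L^2)$. If $\rho>0$, the equation then gives $\partial_tu\in C([0,\infty);L^2)$. Weak solutions exist globally and are unique, see Lemma \ref{lem:wp}.

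\textbf{An elastomer with a director:} Let $d=m=3$ and $l=1$. Set $n(\theta)=(\cos\theta,\sin\theta)$ and $z(F)=(F_{12}+F_{21},F_{13}+F_{31})$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. For $b>0$ define
\begin{align}\label{eq:director}
W(F,\theta)=|\sym F|^2-b\,\psi(|z(F)|)\,z(F)\cdot n(\theta)+\tfrac12b^2,\qquad \D F=2\sym F .
\end{align}
For $|z(F)|\le1$ we have $W(F,\theta)=|\sym(F-b\,(0,n(\theta))\otimes e_1)|^2$. The material therefore prefers a shear of amount $b$ on the planes normal to $e_1$, in the direction of the director $n(\theta)$. This is a geometrically linear model in the spirit of smectic-C elastomers, cf.\ \cite{WT,DT}. The cut-off saturates the coupling at strains much larger than $b$.

\textbf{Local minimizing sequences:} For $l=0$ we introduce the Legendre-Hadamard modulus
$$\lambda(F)=\min_{|a|=|\xi|=1}D^2W(F)[a\otimes\xi,a\otimes\xi].$$
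Ball's question leaves the notion of local minimality open. We use the asymptotic form of the two classical necessary conditions.

\begin{definition}\label{def:lms}
A bounded sequence $(u_j)_j\subset u_D+H^1_0(\Omega)$ is a \emph{local minimizing sequence} if $D\phi(u_j)\to0$ in $H^{-1}(\Omega)$ and $\int_\Omega\lambda^-(\nabla u_j)\to0$.
\end{definition}

Disturbances are taken from the Hilbert space $\mathscr X$ of maps $f:(0,\infty)\to H^{-1}(\Omega)$ with
$$\|f\|_{\mathscr X}^2=\int_0^\infty e^{\sqrt t}\,\|f(t)\|^2_{H^{-1}(\Omega)}\,dt<\infty .$$

\subsection{Main results}

We begin with the frame-indifferent model.

\begin{theorem}[Microstructure in frame-indifferent shear]\label{th:shear}
Let $\rho\ge0$, $\alpha>0$, and assume \eqref{ass:shear}. There is $C>0$ such that the following holds for all sufficiently small $\eps>0$.

(i) (Existence) For each datum in $\mathscr U_\eps$, \eqref{eq:shear} has a unique global weak solution with $\big||\partial_xu|-1\big|\le C\eps$. Its strain $\partial_xu$ is continuous, and $y=x+(0,u)$ solves \eqref{eq:intro}.

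(ii) (Minimization) For a residual set of data in $\mathscr U_\eps$ we have $\E(t)\to0$ as $t\to\infty$.

(iii) (Microstructure) For these data, $u(t)\to0$ uniformly, $\partial_xu(t)\stackrel*\rightharpoonup0$ in $L^\infty$, and $|\partial_xu(t)|\to1$ in $L^2$. No sequence $\partial_xu(t_j)$ with $t_j\to\infty$ converges in measure, and the total variation of $\partial_xu(t)$ tends to infinity.
\end{theorem}

The next result needs neither a foundation nor any symmetry or smallness of the data.

\begin{theorem}[Microstructure in a clamped three-dimensional body]\label{th:director}
Consider \eqref{eq:system} and \eqref{eq:director} with $\rho\ge0$, $\alpha=0$, and $u_D=g=f=0$. For all sufficiently small $b>0$ the following holds.

(i) (Non-attainment) We have $\inf\phi=0$, and $\phi$ has no minimizer.

(ii) (Minimization) For a residual set of data in $\mathscr Y$ we have $\E(t)\to0$ as $t\to\infty$.

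(iii) (Microstructure) For these data, $u(t)\rightharpoonup0$ in $H^1(\Omega)$ and $|z(\nabla u(t))|\to b$ in $L^2(\Omega)$. No sequence $\nabla u(t_j)$ with $t_j\to\infty$ converges in measure.
\end{theorem}

We now turn to arbitrary energies.

\begin{theorem}[Generic orbits are locally minimizing]\label{th:general}
Let $d,m\ge1$, $l=0$, $\rho\ge0$, and assume \eqref{ass:general}.

(i) (Generic data) Let $f=0$. For a residual set of data in $\mathscr Y$, we have $\lambda(F_\infty(x))\ge0$ at a.e.\ point $x$ at which $F_\infty(x)=\lim_{t\to\infty}\nabla u(t,x)$ exists in $\R^{m\times d}$.

(ii) (Generic disturbances) Suppose that the sublevel sets of $\phi$ are bounded in $H^1(\Omega)$, and fix any datum in $\mathscr Y$. For a residual set of $f\in\mathscr X$, there are times $t_j\to\infty$ such that $(u(t_j))_j$ is a local minimizing sequence.
\end{theorem}

We say that $W$ has \emph{no metastable states} if
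\begin{align}\label{ass:NM}
\lambda(F)\ge0\quad\Rightarrow\quad W(G)\ge W(F)+\partial_FW(F):(G-F)\quad\text{for all }G\in\R^{m\times d}.
\end{align}

\begin{theorem}[Materials without metastable states]\label{th:global}
Let $l=0$ and $\rho\ge0$. Assume \eqref{ass:general} and \eqref{ass:NM}, and suppose that both $W(F)$ and $\partial_FW(F):F-W(F)$ are bounded below by $c|F|^2-C$ for some $c,C>0$.

(i) (Minimization) For every datum and a residual set of $f\in\mathscr X$ we have $\E(t)\to\inf\phi$.

(ii) (Generic non-convergence) Let $f=0$ and suppose that $\phi$ has no minimizer. Then, for a residual set of data, $\nabla u(t)$ does not converge almost everywhere as $t\to\infty$.
\end{theorem}

\begin{rem}[Wrinkling]
Let $d=2$, $m=3$, and $W(F)=\omega(|Fe_1|)+\frac12|Fe_2|^2$ with $\omega(r)=(\sqrt{1+r^2}-\sqrt2)^2$. This is a frame-indifferent membrane energy. If $|Fe_1|<1$, the choice $\xi=e_1$, $a\perp Fe_1$ shows $\lambda(F)<0$. If $|Fe_1|\ge1$, then $W$ is touched from below at $F$ by the convex function obtained by setting $\omega=0$ on $[0,1]$. Hence Theorem \ref{th:global} applies. Take $\alpha=0$, $g=0$, and $u_D(x)=(s_1x_1,s_2x_2,0)$ with $0<s_1<1$. By Jensen's inequality $\phi\ge\frac12s_2^2|\Omega|$, and fine wrinkles approach this value. Equality would force $u=u_D$, which is impossible as $\omega(s_1)>0$. So, under generic disturbances, the energy tends to the unattained value predicted by tension-field theory \cite{Pipkin}.
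\end{rem}

\begin{rem}[Scope]
Theorem \ref{th:shear} concerns genericity within the class of shear motions. The other theorems allow general motions but use a constant viscosity tensor, which can be frame indifferent only in the linearized sense. We make no claim about genericity in $C^\infty$. We also do not know whether the disturbance in Theorem \ref{th:general}(ii) can be replaced by generic initial data for every $W$.
\end{rem}

\section{Preliminaries: Laminated solutions}\label{sec:prelim}

Throughout this section we assume \eqref{ass:general}.

\subsection{Definition and well-posedness}

Fix $N\in\N$ and a unit vector $\xi\in\R^d$. For a family $(c_i)_{i=1}^N$ we write $\overline c=\frac1N\sum_ic_i$. A \emph{laminated solution} consists of a function $u$ as in \eqref{eq:system} and of functions $a_i,\theta_i\in H^1_{\rm loc}([0,\infty);L^2(\Omega))$, $1\le i\le N$, with $\overline a=0$. With
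$$F_i=\nabla u+a_i\otimes\xi,\qquad S_i=\partial_FW(F_i,\theta_i)+\D\partial_tF_i,$$
they are required to satisfy
\begin{align}\label{eq:lam}
\rho\,\partial_t^2u-\dive\overline S+\alpha u=g+f,\qquad (S_i-\overline S)\xi=\beta_i,\qquad \partial_t\theta_i+\partial_\theta W(F_i,\theta_i)=\gamma_i .
\end{align}
The sources $\beta_i,\gamma_i\in L^2_{\rm loc}([0,\infty);L^2(\Omega))$ are given, with $\overline\beta=0$. They vanish unless stated otherwise. For $N=1$ we recover \eqref{eq:system}. The matrix $M$ defined by $Ma=(\D(a\otimes\xi))\xi$ is symmetric and positive definite, and the second equation reads
\begin{align}\label{eq:layers}
M\partial_ta_i=\beta_i-\big(\partial_FW(F_i,\theta_i)-\overline{\partial_FW(F,\theta)}\big)\xi .
\end{align}

\begin{lemma}[Well-posedness]\label{lem:wp}
For all initial values and all $f\in L^2_{\rm loc}([0,\infty);H^{-1})$, \eqref{eq:lam} has a unique global solution. For each $T$, the functions $(u,a_i,\theta_i)\in H^1(0,T;H^1\times L^2\times L^2)$ and $\rho\,\partial_tu\in C([0,T];L^2)$ depend Lipschitz continuously on the initial values and on $(f,\gamma_i)\in L^2(0,T;H^{-1}\times L^2)$.
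\end{lemma}

\begin{proof}
Write $U=(u,a_i,\theta_i)$. Evaluate $\alpha u$ and the terms containing $W$ at a given $\hat U\in C([0,T];H^1\times L^2\times L^2)$. What remains is a linear coercive problem for $\partial_tu$, parabolic if $\rho>0$ and elliptic if $\rho=0$, together with explicit formulas for $\partial_ta_i$ and $\partial_t\theta_i$. Denote differences between two such problems by $[\,\cdot\,]$. Testing with $[\partial_tu]$ and using that $DW$ is Lipschitz, we get
$$\rho\|[\partial_tu](t)\|^2+\int_0^t\|[\partial_tU]\|_{H^1\times L^2\times L^2}^2\le C\rho\|[v_0]\|^2+C\int_0^t\Big(\|[\hat U]\|^2_{H^1\times L^2\times L^2}+\|[f]\|_{H^{-1}}^2+\sum_i\|[\gamma_i]\|^2\Big).$$
Thus $\hat U\mapsto U$ is a contraction on time intervals whose length does not depend on the data. This yields a unique global solution. The same estimate and Gronwall's lemma give the Lipschitz dependence.
\end{proof}

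Let $\E_N=\frac\rho2\|\partial_tu\|^2+\int_\Omega\big(\overline{W(F,\theta)}+\frac\alpha2|u|^2\big)-\langle g,u\rangle$. If $\beta_i=0$, then $S_i\xi$ is independent of $i$. Since $\overline a=0$, it follows that $\overline{S:\partial_tF}=\overline S:\nabla\partial_tu$ and $\overline{S:F}=\overline S:\nabla u$. Testing \eqref{eq:lam} with $\partial_tu$ gives the \emph{energy identity}
\begin{align}\label{eq:energy}
\frac{d}{dt}\E_N+\int_\Omega\Big(\overline{\D[\partial_tF,\partial_tF]}+\overline{|\partial_t\theta|^2}\Big)=\langle f,\partial_tu\rangle .
\end{align}
The integral controls $\|\nabla\partial_tu\|^2+\overline{\|\partial_ta\|^2}+\overline{\|\partial_t\theta\|^2}$, with a constant independent of $N$. If in addition $u_D=g=f=0$, testing with $u$ gives the \emph{virial identity}
\begin{align}\label{eq:virial}
\int_0^T\!\!\int_\Omega\Big(\overline{\partial_FW(F,\theta):F}+\alpha|u|^2\Big)=\int_0^T\rho\|\partial_tu\|^2-\Big[\int_\Omega\Big(\rho\,\partial_tu\cdot u+\frac12\overline{\D[F,F]}\Big)\Big]_0^T .
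\end{align}

\begin{lemma}[Asymptotic criticality]\label{lem:crit}
Let $l=0$, let $\phi$ have bounded sublevel sets, and let $u$ solve \eqref{eq:system} with $f\in L^2(0,\infty;H^{-1})$. Then $\sup_t\|u(t)\|_{H^1}$ and $\int_0^\infty\|\nabla\partial_tu\|^2$ are bounded in terms of $\E(0)$ and the norm of $f$. Moreover, as $t\to\infty$, the energy $\E(t)$ converges, $\rho\|\partial_tu(t)\|^2\to0$, and $D\phi(u(t))\to0$ in $H^{-1}(\Omega)$.
\end{lemma}

\begin{proof}
The bounds and the convergence of $\E$ follow from \eqref{eq:energy} and Young's inequality. Consequently, the oscillation of $u$ in $H^1$ over $[t,t+1]$ tends to zero. The same then holds for $\phi(u)$, and hence for the kinetic energy $\E-\phi(u)$. The integral of the kinetic energy over $[t,t+1]$ also tends to zero, so $\rho\|\partial_tu(t)\|^2\to0$. Integrating \eqref{eq:system} over $[t,t+1]$ now gives $\int_t^{t+1}D\phi(u(s))\,ds\to0$. We conclude since $D\phi$ is Lipschitz.
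\end{proof}

\subsection{Approximation by true solutions}

For $k\in\N$ let $\chi_i^k$ be the characteristic function of the set of all $x$ with $k\,x\cdot\xi\in[\frac{i-1}N,\frac iN)+\mathbb Z$. Then $\chi^k_i\stackrel*\rightharpoonup\frac1N$ in $L^\infty(\Omega)$ as $k\to\infty$.

\begin{lemma}[Realization]\label{lem:real}
Let $(u,a_i,\theta_i)$ solve \eqref{eq:lam} with $f=0$ and $\gamma_i=0$, and let $T>0$. There are $u_0^k\in u_D+H_0^1(\Omega)$ with $\nabla u_0^k-\sum_i\chi_i^kF_i(0)\to0$ in $L^2(\Omega)$. If all $a_i(0)$ vanish, one can take $u_0^k=u(0)$. Let $(u^k,\theta^k)$ solve \eqref{eq:system} with data $(u_0^k,v_0,\sum_i\chi_i^k\theta_i(0))$, where $v_0$ is the initial velocity of $u$, and with disturbance
$$h^k=-\dive\sum\nolimits_i\chi_i^k\,\beta_i\otimes\xi .$$
Then
\begin{align}\label{eq:real}
\nabla u^k-\sum\nolimits_i\chi_i^kF_i\to0,\qquad\theta^k-\sum\nolimits_i\chi_i^k\theta_i\to0\qquad\text{in }H^1(0,T;L^2(\Omega)),
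\end{align}
and $\rho\,\partial_tu^k\to\rho\,\partial_tu$ in $C([0,T];L^2(\Omega))$. In particular, the energy of $(u^k,\theta^k)$ at time $T$ tends to $\E_N(T)$, and $\int_0^T\|\nabla\partial_tu^k\|^2\to\int_0^T\overline{\|\partial_tF\|^2}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose smooth $\tilde a_i$, compactly supported in space, with $\sum_i\tilde a_i=0$ and $\|\tilde a_i-a_i\|_{H^1(0,T;L^2)}\le\eta$. Let $H_i$ be a $1$-periodic Lipschitz function with $H_i'=\mathbf 1_{[(i-1)/N,i/N)}-\frac1N$ on $[0,1)$. Set
$$\tilde u^k=u+\frac1k\sum\nolimits_iH_i(k\,x\cdot\xi)\,\tilde a_i,\qquad\tilde\theta^k=\sum\nolimits_i\chi_i^k\theta_i .$$
Then $\nabla\tilde u^k-\sum_i\chi_i^kF_i$ has norm at most $C\eta+o(1)$ in $H^1(0,T;L^2)$, where $o(1)$ refers to $k\to\infty$. A diagonal choice among the $\tilde u^k(0)$ yields $u_0^k$.

Since $DW$ is Lipschitz, the stress of $(\tilde u^k,\tilde\theta^k)$ equals $\sum_i\chi_i^kS_i$ up to an error of size $C\eta+o(1)$ in $L^2((0,T)\times\Omega)$. The equation for $\theta$ holds up to an error of the same size. By \eqref{eq:lam} we can write
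$$S_i=\overline S+\beta_i\otimes\xi+Z_i,\qquad Z_i\xi=0,\qquad\sum\nolimits_iZ_i=0 .$$
We claim that $\dive\sum_i\chi_i^kZ_i\to0$ in $L^2(0,T;H^{-1})$. By density, we may assume that the $Z_i$ are smooth and compactly supported. As $Z_i\xi=0$ and $\chi_i^k$ depends only on $x\cdot\xi$, the divergence equals $\sum_i\chi_i^k\dive Z_i$. For each $t$ this tends to zero weakly in $L^2(\Omega)$, hence strongly in $H^{-1}(\Omega)$. Dominated convergence proves the claim.

Finally, $\tilde u^k-u$ and its first two time derivatives are $O(1/k)$. Therefore $(\tilde u^k,\tilde\theta^k)$ solves \eqref{eq:system} with disturbance $h^k$, up to errors of size $C\eta+o(1)$ in the equations and in the initial data. We apply Lemma \ref{lem:wp} with one layer, and let first $k\to\infty$ and then $\eta\to0$. This proves the asserted convergences. The last sentence follows from $\chi_i^k\stackrel*\rightharpoonup\frac1N$.
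\end{proof}

\section{Properties of soft and unstable modes}\label{sec:modes}

The first lemma says that a solution of a linear system which stays in a cone around the lowest eigenvector grows at the corresponding rate. The error is quadratic in the speed of the eigenvector. This is what makes it controllable by the dissipation, uniformly in $T$.

\begin{lemma}[Soft modes]\label{lem:soft}
Let $A(t)$, $t\in[0,T]$, be bounded measurable symmetric matrices. Let $\nu\in H^1(0,T)$ be a unit vector field with $A\nu=\mu\nu$, and suppose that $A\ge\mu+\kappa$ on $\nu^\perp$ for some constant $\kappa>0$. If $\dot\zeta=-A\zeta$ and $\zeta\cdot\nu\ge\frac12|\zeta|>0$ on $[0,T]$, then
$$\log\frac{|\zeta(T)|}{|\zeta(0)|}\ge-\int_0^T\mu\,dt-C\Big(1+\int_0^T|\dot\nu|^2\,dt\Big),$$
where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Write $\zeta=s(\nu+y)$ with $s=\zeta\cdot\nu$ and $y\perp\nu$. Then $|y|^2\le3$, and
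$$\frac{\dot s}s=-\mu+y\cdot\dot\nu,\qquad\dot y=-(A-\mu)y-\dot\nu-(y\cdot\dot\nu)(\nu+y).$$
Hence $\frac12\frac d{dt}|y|^2\le-\kappa|y|^2+4|\dot\nu||y|$. By Young's inequality, $\int_0^T|y|^2\le C(1+\int_0^T|\dot\nu|^2)$. We integrate the first equation and use $\frac12|\zeta|\le s\le|\zeta|$.
\end{proof}

For the second lemma let $l=0$, and define the acoustic tensor by $A_\xi(F)a=(D^2W(F)(a\otimes\xi))\xi$. By \eqref{eq:layers}, the difference $\zeta=a_i-a_j$ of two layers satisfies, for a.e.\ $x$,
\begin{align}\label{eq:pair}
M\dot\zeta=-A_{ij}\zeta+\beta_i-\beta_j,\qquad A_{ij}=\int_0^1A_\xi\big(sF_i+(1-s)F_j\big)\,ds,\qquad|A_{ij}|\le L .
\end{align}

\begin{lemma}[Unstable modes]\label{lem:unstable}
Let $\lambda(F_*)<0$. There exist a unit vector $\xi$, numbers $r,\kappa>0$, a quadratic form $V$ on $\R^m$, and $a_*\in\R^m$ with $V(a_*)>0$ such that the following holds. If $\zeta$ solves \eqref{eq:pair} on $[t_1,t_2]$, and if $\beta_i=\beta_j$ and $F_i,F_j\in\bar B(F_*,r)$ on this interval, then
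$$V(\zeta(t_2))\ge e^{2\kappa(t_2-t_1)}V(\zeta(t_1)).$$
\end{lemma}

\begin{proof}
Choose $\xi$ such that $A_\xi(F_*)$ has a negative eigenvalue. We use the scalar product on $\R^m$ given by $M$. Then $G=-M^{-1}A_\xi(F_*)$ is self-adjoint and has a positive eigenvalue. Let $a_*$ be an eigenvector for the largest eigenvalue. Choose $\kappa>0$ below this eigenvalue, at a distance $\eta>0$ from the spectrum. Split $\zeta=\zeta_++\zeta_-$ according to the eigenvalues above and below $\kappa$, and set $V(\zeta)=|\zeta_+|^2-|\zeta_-|^2$. For $r$ small, continuity of $D^2W$ gives $|\dot\zeta-G\zeta|\le\eta|\zeta|$. Therefore
$$\frac d{dt}V(\zeta)\ge2(\kappa+\eta)|\zeta_+|^2-2(\kappa-\eta)|\zeta_-|^2-2\eta|\zeta|^2=2\kappa V(\zeta).\qedhere$$
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The proofs of Theorem \ref{th:shear}(ii) and Theorem \ref{th:director}(ii) use the same category argument. For $j\in\N$, consider the set of data such that $\E(T)<1/j$ for some $T$. It is open by Lemma \ref{lem:wp}. Since $\E$ is nonnegative and nonincreasing, we have $\E(t)\to0$ on the intersection of these sets. It therefore suffices to show that each of them is dense.

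\subsection{Frame-indifferent shear motions}

\begin{proof}[Proof of Theorem \ref{th:shear}]
We multiply $w$ by a radial cut-off function which equals $1$ near the unit circle. Then $w\in C^3(\R^2)$, $w\ge0$, and $|D^2w|\le L$. So \eqref{eq:shear} becomes a case of \eqref{eq:system}. Step 1 will show that the modification has no effect. The constants $C$ depend only on $w$, $\rho$, and $\alpha$. We write $p=\partial_xu$.

\emph{Step 1: Pointwise bounds and proof of (i).} Let $Jv$ be the primitive of $v\in L^2(0,1)$ with mean zero. Set $\pi=\rho J\partial_tu$ and $q=p-\pi$. By \eqref{eq:shear}, the expression $\partial_t\pi+\alpha Ju-Dw(p)-\partial_tp$ is independent of $x$. Taking its mean and using $\int_0^1p=0$, we obtain
\begin{align}\label{eq:q}
\partial_tq=-Dw(q+\pi)+s,\qquad s=\alpha Ju+\int_0^1Dw(p)\,dx .
\end{align}
The functions $\pi$ and $s$ are continuous in $(t,x)$, and $q(0,\cdot)$ is continuous. Hence $q$ is continuous and solves this ordinary differential equation for every $x$.

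We have $\E(t)\le\E(0)\le C\eps^2$. Also $|Dw|^2\le2Lw$, since $w\ge0$. It follows that $|\pi|+|s|\le C\eps$. So $r=|q|$ satisfies $\partial_tr=-\omega'(r)+O(\eps)$ and $|r(0,x)-1|\le C\eps$. As $\omega'(1)=0<\omega''(1)$, we find for $\eps$ small and all $(t,x)$ that
\begin{align}\label{eq:near}
\big||q|-1\big|+\big||p|-1\big|+|\partial_tq|\le C\eps .
\end{align}
Together with Lemma \ref{lem:wp}, this proves (i). By \eqref{eq:energy} and \eqref{eq:virial}, we also have, for all $T$,
\begin{align}\label{eq:shearbounds}
\int_0^T\big(\|\partial_tp\|^2+\rho\|\partial_tu\|^2\big)\le C,\qquad\int_0^T\!\!\int_0^1\big(Dw(p)\cdot p+\alpha|u|^2\big)\le C .
\end{align}

\emph{Step 2: An invariant cone.} Write $q=|q|\,n$ with $n=(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ is continuous in $(t,x)$. Let $\tau=n^\perp$. By \eqref{eq:near}, we have $|\partial_t\vartheta|\le C\eps\le\frac12$ and $D^2w(p)=\omega''(1)\,n\otimes n+O(\eps)$. Let $\zeta$ solve
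\begin{align}\label{eq:zeta}
\partial_t\zeta=-D^2w(p)\zeta .
\end{align}
Its components satisfy $\partial_t(\zeta\cdot n)=-\omega''(1)\,\zeta\cdot n+O(\eps)|\zeta|$ and $\partial_t(\zeta\cdot\tau)=O(\eps)|\zeta|$. For $\eps$ small, the cone $|\zeta\cdot n|\le\zeta\cdot\tau$ is therefore forward invariant.

The vector $\nu=p^\perp/|p|=\tau+O(\eps)$ is an eigenvector of $D^2w(p)$ with eigenvalue $\mu(p)=\omega'(|p|)/|p|=O(\eps)$. The other eigenvalue is $\omega''(|p|)$. Moreover, $|\partial_t\nu|\le2|\partial_tp|$, and $\zeta\cdot\nu\ge\frac12|\zeta|$ in the cone. Suppose that $\zeta(0,x)$ is a unit vector in the cone for every $x$. Lemma \ref{lem:soft}, \eqref{eq:shearbounds}, and Jensen's inequality then give
\begin{align}\label{eq:compress}
-\int_0^T\!\!\int_0^1\mu(p)\le C+\log\int_0^1|\zeta(T,x)|\,dx .
\end{align}
For $|p|$ near $1$, Taylor's formula shows
$$Dw(p)\cdot p=\mu(p)+\mu(p)(|p|^2-1)\ge\mu(p)+w(p).$$
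Combining this with \eqref{eq:shearbounds}, \eqref{eq:compress}, and the monotonicity of $\E$, we obtain
\begin{align}\label{eq:TE}
T\,\E(T)\le\int_0^T\E\,dt\le C+\log\int_0^1|\zeta(T,x)|\,dx .
\end{align}

\emph{Step 3: Oscillating data.} Fix smooth data $(u_0,v_0)\in\mathscr U_\eps$; such data are dense. Let $q_0$ and $\tau_0$ be the corresponding initial values of $q$ and $\tau$. Let $H$ be the $1$-periodic $C^1$-function with $H(0)=0$ and $H'(x)=|x-\frac12|-\frac14$ on $[0,1]$. For $\delta>0$ and $k\in\N$ set
$$u_0^k(x)=u_0(x)+\frac\delta kH(kx)\,\tau_0(x).$$
For $\delta$ small and $k$ large, $(u_0^k,v_0)$ belongs to $\mathscr U_\eps$ and lies at distance at most $\delta$ from $(u_0,v_0)$. From now on $u$, $q$, $\vartheta$, and $\tau$ refer to the solution with these data. Let $\zeta$ solve \eqref{eq:zeta} with $\zeta(0,x)=\tau_0(x)$. Since $q(0,\cdot)=q_0+O(\delta)$, this vector lies in the cone.

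Fix $T>0$. Divide $(0,1)$ into $2k$ intervals $I_j$ of equal length. On $I_j$ we have $H''(kx)=\sigma_j\in\{\pm1\}$, and thus
$$\partial_xq(0,x)=\sigma_j\,\delta k\,\tau_0(x)+O(1)\qquad\text{as }k\to\infty .$$
We have $\partial_xs=\alpha u$ and $\partial_x\pi=\rho\,\partial_tu$. Both are continuous in $x$ for a.e.\ $t$, and $\int_0^T\|\partial_tu\|_{L^\infty}\le C\sqrt T$ by \eqref{eq:shearbounds}. So we may differentiate \eqref{eq:q} with respect to $x\in I_j$:
$$\partial_t\partial_xq=-D^2w(p)\big(\partial_xq+\rho\,\partial_tu\big)+\alpha u .$$
By Gronwall's lemma, $|\partial_xq(T,x)-\sigma_j\delta k\,\zeta(T,x)|\le C_T$ on $I_j$, with $C_T$ independent of $k$. On the other hand, $|\zeta(T,x)|\ge e^{-LT}$ and $\zeta\cdot\tau\ge|\zeta|/\sqrt2$. For $k$ large, we infer
$$\sigma_j\,\partial_x\vartheta(T,x)=\sigma_j\frac{\partial_xq\cdot\tau}{|q|}(T,x)\ge\frac{\delta k}2|\zeta(T,x)|\qquad\text{on }I_j .$$
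In particular, $\vartheta(T,\cdot)$ is monotone on $I_j$. At time $0$, the values of $\vartheta$ at the endpoints of $I_j$ differ by at most $1$. Since $|\partial_t\vartheta|\le\frac12$, they differ by at most $1+T$ at time $T$. Summing over the $2k$ intervals gives $\int_0^1|\zeta(T,x)|\,dx\le4(1+T)/\delta$. By \eqref{eq:TE},
$$\E(T)\le\frac1T\Big(C+\log\frac{4(1+T)}\delta\Big).$$
Choosing first $\delta$ small, then $T$ large, and then $k$ large, we obtain the required density. This proves (ii).

\emph{Step 4: Proof of (iii).} If $\E(t)\to0$, then $u(t)\to0$ and $|p(t)|\to1$ in $L^2$. As $p$ is bounded, $u(t)\to0$ uniformly and $p(t)\stackrel*\rightharpoonup0$. A limit in measure of $p(t_j)$ would have to vanish and to have modulus $1$, which is impossible. The last assertion follows from Helly's theorem.
\end{proof}

\subsection{The elastomer with a director}

We write $W(F,\theta)=w(z(F),\theta)+Q(F)$, where, with $E=\sym F$,
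$$w(z,\theta)=\tfrac12|z|^2-b\,\psi(|z|)\,z\cdot n(\theta)+\tfrac12b^2,\qquad Q(F)=E_{11}^2+E_{22}^2+E_{33}^2+2E_{23}^2 .$$
Note that $w\ge\frac12(|z|-b)^2$ and $|\partial_\theta w|\le2b$. Moreover, $D^2w=\operatorname{diag}(1,1,0)+O(b)$ uniformly, and $D^3w$ is bounded. Let $\mu(z,\theta)$ be the smallest eigenvalue of $D^2w(z,\theta)$.

\begin{lemma}[Energy forces compression]\label{lem:calib}
For $b$ small and all $(F,\theta)$ we have
$$W(F,\theta)\le\partial_FW(F,\theta):F-(1+b^2)\,\mu(z(F),\theta).$$
\end{lemma}

\begin{proof}
Since $\partial_FQ:F=2Q\ge Q$, it suffices to show $(1+b^2)\mu\le\partial_zw\cdot z-w$. For $|z|<1$ we have $w=\frac12|y|^2$ with $y=z-bn$. Evaluating $D^2w$ on the vector $(bn^\perp,1)$ gives
$$(1+b^2)\mu\le b^2-2b^2+b\,z\cdot n=b\,y\cdot n=\partial_zw\cdot z-2w .$$
For $|z|\ge1$ we have $\mu\le\partial_\theta^2w\le2b$ and $\partial_zw\cdot z-w\ge\frac12-Cb$.
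\end{proof}

\begin{proof}[Proof of Theorem \ref{th:director}]
(ii) Fix $(u_0,v_0,\theta_0)\in\mathscr Y$, $\delta\in(0,1)$, $T\ge1$, and an integer $N\ge(1+T)^2$. Consider the laminated solution with $\xi=e_1$ and initial values
$$u_0,\qquad v_0,\qquad a_i(0)=0,\qquad\theta_i(0)=\theta_0+\delta i/N .$$
The constants $C$ may depend on the datum, but not on $\delta$, $T$, or $N$. Set $X_i=(z(F_i),\theta_i)$. We have $\E_N(0)\le C$ and $W\ge c|\sym F|^2-C$. By \eqref{eq:energy}, \eqref{eq:virial}, and Korn's inequality,
\begin{align}\label{eq:dirbounds}
\int_0^T\Big(\overline{\|\partial_tX\|^2}+\rho\|\partial_tu\|^2\Big)\le C,\qquad\int_0^T\!\!\int_\Omega\overline{\partial_FW(F,\theta):F}\le C .
\end{align}

The last two components of $S_ie_1$ are $\partial_tz(F_i)+\partial_zw(X_i)$, and they do not depend on $i$. Together with the equation for $\theta_i$, this shows that $\zeta_i=X_{i+1}-X_i$, $1\le i<N$, solves for a.e.\ $x$
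$$\partial_t\zeta_i=-A_i\zeta_i,\qquad A_i=\int_0^1D^2w(X_i+s\zeta_i)\,ds,\qquad\zeta_i(0)=(0,0,\delta/N).$$
Since $A_i=\operatorname{diag}(1,1,0)+O(b)$, the cone $\{(y,\vartheta)\in\R^2\times\R:|y|\le\vartheta\}$ is forward invariant for $b$ small. Thus the layers stay ordered, with $\theta_{i+1}-\theta_i\ge|\zeta_i|/\sqrt2>0$. From $|\partial_t\theta_i|\le2b\le\frac12$ we get
\begin{align}\label{eq:ordered}
\sum_{i<N}|\zeta_i(t)|\le\sqrt2\,(\theta_N(t)-\theta_1(t))\le2(1+T)\qquad\text{for }t\le T .
\end{align}

For $b$ small, the lowest eigenvalue of $A_i$ is separated from the others by at least $\frac12$. It is at most $\mu(X_i)+C|\zeta_i|$. Its unit eigenvector $\nu_i=e_3+O(b)$ depends smoothly on $A_i$. Hence $\zeta_i\cdot\nu_i\ge\frac12|\zeta_i|$ and $|\partial_t\nu_i|\le C(|\partial_tX_i|+|\partial_tX_{i+1}|)$. Lemma \ref{lem:soft} yields
$$-\int_0^T\mu(X_i)\le\log\frac{N|\zeta_i(T)|}\delta+C+C\int_0^T\Big(|\zeta_i|+|\partial_tX_i|^2+|\partial_tX_{i+1}|^2\Big).$$
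We sum over $i<N$, divide by $N$, and integrate over $\Omega$. By concavity of the logarithm and \eqref{eq:ordered}, the first term contributes at most $|\Omega|\log(4(1+T)/\delta)$. The terms $|\zeta_i|$ contribute at most $CT(1+T)/N\le C$. The missing index $i=N$ costs at most $CT/N\le C$. Using \eqref{eq:dirbounds} for the remaining terms, we get
$$-\int_0^T\!\!\int_\Omega\overline{\mu(X)}\le C+|\Omega|\log\frac{4(1+T)}\delta .$$
Now Lemma \ref{lem:calib}, \eqref{eq:dirbounds}, and the monotonicity of $\E_N$ give
$$\E_N(T)\le\frac1T\int_0^T\E_N\,dt\le\frac CT\Big(1+\log\frac{1+T}\delta\Big).$$
By Lemma \ref{lem:real}, there are unforced solutions of \eqref{eq:system} whose energies at time $T$ tend to $\E_N(T)$. Their data lie within $\delta|\Omega|^{1/2}$ of $(u_0,v_0,\theta_0)$. Choosing $\delta$ small and then $T$ large proves the required density.

(i) Part (ii) shows that $\inf\phi=0$. Let $u\in H_0^1(\Omega)$ satisfy $Q(\nabla u)=0$, and extend $u$ by zero. Then $\partial_1u_1=0$, so $u_1=0$. On a.e.\ plane $\{x_1={\rm const}\}$, the field $(u_2,u_3)$ is an infinitesimal rigid motion with compact support. Hence $u=0$. Since $W(0,\theta)=b^2/2$, there is no minimizer.

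(iii) If $\E(t)\to0$, then $u(t)$ is bounded in $H^1(\Omega)$, and every weak limit point satisfies $Q(\nabla u)=0$. Thus $u(t)\rightharpoonup0$. From $w\ge\frac12(|z|-b)^2$ we get $|z(\nabla u(t))|\to b$ in $L^2(\Omega)$. These two facts exclude convergence in measure along any sequence of times.
\end{proof}

\subsection{Limits of generic orbits}

\begin{proof}[Proof of Theorem \ref{th:general}(i)]
The open set $\{\lambda<0\}$ is covered by countably many balls $B(F_*,r/2)$, with $r$ as in Lemma \ref{lem:unstable}. Fix one of them, together with $n\in\N$ and a rational $\eps>0$. Let $\mathscr K$ be the set of data whose solution satisfies
\begin{align}\label{eq:trapped}
\big|\{x\in\Omega:\nabla u(t,x)\in\bar B(F_*,r/2)\text{ for all }t\ge n\}\big|\ge\eps .
\end{align}
Every datum violating the assertion lies in one of these countably many sets. So it suffices to show that $\mathscr K$ is closed and has empty interior.

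If a sequence of data converges, then by Lemma \ref{lem:wp} a subsequence of the gradients converges for a.e.\ $x$ locally uniformly in $t$. Fatou's lemma then shows that $\mathscr K$ is closed.

Now fix any datum, with solution $u^0$. Let $\xi$, $V$, and $a_*$ be given by Lemma \ref{lem:unstable}. Let $\Psi(x)$ be the fundamental matrix at time $n$ of the system $M\dot\zeta=-A_\xi(\nabla u^0(t,x))\zeta$. Both $\Psi$ and $\Psi^{-1}$ are bounded. Choose $N>2|\Omega|/\eps$ and distinct numbers $s_1,\dots,s_N$ with sum zero. Consider the laminated solution with the given $(u_0,v_0)$ and
$$a_i(0)=\delta s_i\,\Psi^{-1}a_* .$$
By Lemma \ref{lem:wp}, all $F_i$ converge to $\nabla u^0$ in $L^2((0,n)\times\Omega)$ as $\delta\to0$. Hence the fundamental matrices $\Psi_{ij}$ of \eqref{eq:pair} at time $n$ converge to $\Psi$ in measure. We have
$$(a_i-a_j)(n)=\delta(s_i-s_j)\Psi_{ij}\Psi^{-1}a_* .$$
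For $\delta$ small, it follows that $V((a_i-a_j)(n))>0$ for all $i\ne j$, outside a set $\Omega'$ of measure less than $\eps/2$.

For $n<T\le\infty$ let $Y_i(T)$ be the set of $x$ with $F_i(t,x)\in\bar B(F_*,r)$ for all finite $t\in[n,T]$. A point outside $\Omega'$ cannot belong to two of the sets $Y_i(\infty)$, up to a null set. Indeed, $a_i-a_j$ would be bounded there, while it grows exponentially by Lemma \ref{lem:unstable}. Therefore
$$\frac1N\sum_i|Y_i(\infty)|\le\frac{|\Omega|}N+|\Omega'|<\eps ,$$
and we can fix a finite $T$ with $\frac1N\sum_i|Y_i(T)|<\eps$.

Let $u^k$ be the unforced solutions given by Lemma \ref{lem:real}. The set in \eqref{eq:trapped} for $u^k$ is contained in
$$\bigcup_i\big(Y_i(T)\cap\{\chi_i^k=1\}\big)\ \cup\ \Big\{\sup_{t\le T}\Big|\nabla u^k-\sum\nolimits_i\chi_i^kF_i\Big|>r/2\Big\}.$$
By \eqref{eq:real}, the measure of this set tends to $\frac1N\sum_i|Y_i(T)|<\eps$. So for $k$ large the datum of $u^k$ is not in $\mathscr K$. Its distance from the given datum is at most $C\delta+o(1)$, with $C$ independent of $\delta$. Thus $\mathscr K$ has empty interior.
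\end{proof}

\subsection{Generic disturbances}

The next lemma shows that a tiny disturbance of an unstable state causes a definite amount of dissipation.

\begin{lemma}[Dissipation caused by instability]\label{lem:window}
Let $l=0$ and $K,\eps>0$. There are $c_0>0$ and $C_0\ge1$ with the following property. Let the datum $(u_0,v_0)$ satisfy $\|\nabla u_0\|\le K$ and $\int_\Omega\lambda^-(\nabla u_0)\ge\eps$. Let $0<\delta\le1/e$ and $\ell=C_0\log(1/\delta)$. Then there is a disturbance $h$, supported in $[0,1]$ and with $\|h(t)\|_{H^{-1}}\le C_0\delta$, such that the solution of \eqref{eq:system} with $f=h$ satisfies
$$\int_0^\ell\|\nabla\partial_tu\|^2\,dt\ge\frac{c_0}\ell .$$
\end{lemma}

\begin{proof}
Since $\lambda^-\le L$, the set where $\lambda(\nabla u_0)\le-\eps/(2|\Omega|)$ has measure at least $\eps/(2L)$. By Chebyshev's inequality, $\nabla u_0$ therefore lies in the compact set
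$$\big\{F:\ |F|^2\le4LK^2/\eps,\ \ \lambda(F)\le-\eps/(2|\Omega|)\big\}$$
on a set of measure at least $\eps/(4L)$. Cover this compact set by finitely many balls $B(F_*,r/2)$ as in Lemma \ref{lem:unstable}. For one of them, $Y=\{x:\nabla u_0(x)\in B(F_*,r/2)\}$ has measure at least $c>0$. As the cover is finite and does not depend on the datum, all constants below are uniform.

Consider the laminated solution with $N=2$, the normal $\xi$ from Lemma \ref{lem:unstable}, $a_1(0)=a_2(0)=0$, and
$$\beta_1=-\beta_2=\delta\,Ma_*\,\mathbf 1_{[0,t_*]}(t).$$
By \eqref{eq:pair}, $\zeta=a_1-a_2$ satisfies $\zeta(t_*)=2\delta t_*(a_*+O(t_*))$ uniformly in $x$. We fix $t_*\in(0,1]$, independent of $\delta$, so small that $V(\zeta(t_*))\ge c\delta^2$.

Suppose that at some point both $F_1$ and $F_2$ stay in $\bar B(F_*,r)$ during $[0,\ell]$. Then Lemma \ref{lem:unstable} gives
$$Cr^2\ge V(\zeta(\ell))\ge c\delta^2e^{2\kappa(\ell-1)}=c\,e^{-2\kappa}\delta^{2-2\kappa C_0},$$
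which is false if $C_0$ is large. Hence, for a.e.\ $x\in Y$, one of the two layers travels a distance of at least $r/2$. By the Cauchy-Schwarz inequality,
$$\int_0^\ell\big(\|\partial_tF_1\|^2+\|\partial_tF_2\|^2\big)\,dt\ge\frac{r^2|Y|}{4\ell}.$$
We conclude by Lemma \ref{lem:real}, taking $u_0^k=u_0$ and $h=h^k$ for large $k$. Note that $\|h^k(t)\|_{H^{-1}}\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}(ii)]
For $n\in\N$ let $\mathscr G_n$ be the set of $f\in\mathscr X$ such that $\int_\Omega\lambda^-(\nabla u(t))<1/n$ for some $t\ge n$. It is open by Lemma \ref{lem:wp}, because $\lambda$ is bounded and continuous. By Lemma \ref{lem:crit}, the assertion holds for all $f\in\bigcap_n\mathscr G_n$. It remains to show that $\mathscr G_n$ is dense.

Fix $f_0\in\mathscr X$ with compact support in time, and let $\eta\in(0,1)$. By Lemma \ref{lem:crit}, there is $K$ such that
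\begin{align}\label{eq:K}
\sup_t\|\nabla u(t)\|+\int_0^\infty\|\nabla\partial_tu\|^2\le K\qquad\text{whenever }\|f-f_0\|_{\mathscr X}\le1 .
\end{align}
Let $c_0$ and $C_0$ be given by Lemma \ref{lem:window} for this $K$ and $\eps=1/n$. Choose $t_0\ge n$ beyond the support of $f_0$, and define
$$\delta_j=e^{-\sqrt{t_j}},\qquad\ell_j=C_0\sqrt{t_j},\qquad t_{j+1}=t_j+\ell_j .$$
Since $t_j\ge t_0+j$, we can take $t_0$ so large that
\begin{align}\label{eq:small}
C_0^2\sum\nolimits_je^{\sqrt{t_j+1}}\,\delta_j^2<\eta^2 .
\end{align}

We start from $f=f_0$ and proceed inductively. If $\int_\Omega\lambda^-(\nabla u(t_j))<1/n$, we stop. Otherwise, we apply Lemma \ref{lem:window} with $\delta=\delta_j$ to the state at time $t_j$, and add the resulting disturbance to $f$ on $[t_j,t_j+1]$. This does not change the solution before $t_j$. By \eqref{eq:small}, we always have $\|f-f_0\|_{\mathscr X}<\eta$, so \eqref{eq:K} remains valid.

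Step $j$ gives $\int_{t_j}^{t_{j+1}}\|\nabla\partial_tu\|^2\ge c_0/\ell_j$. Since $\sqrt{t_{j+1}}\le\sqrt{t_j}+C_0/2$, the series $\sum_j1/\ell_j$ diverges. In view of \eqref{eq:K}, the procedure stops after finitely many steps. The resulting $f$ belongs to $\mathscr G_n$.
\end{proof}

\subsection{Materials without metastable states}

\begin{proof}[Proof of Theorem \ref{th:global}]
The sublevel sets of $\phi$ are bounded. Set $\Gamma(F,G)=W(G)-W(F)-\partial_FW(F):(G-F)$. The growth assumption and $|\partial_FW(F)|\le C(1+|F|)$ give
\begin{align}\label{eq:Gamma}
\Gamma(F,G)\ge\frac c2|F|^2-C(1+|G|^2).
\end{align}
For all $u,v\in u_D+H_0^1(\Omega)$ we have
\begin{align}\label{eq:compare}
\phi(v)\ge\phi(u)+\langle D\phi(u),v-u\rangle+\int_\Omega\Gamma(\nabla u,\nabla v).
\end{align}

(i) Let $f$ and $u_j=u(t_j)$ be as in Theorem \ref{th:general}(ii). Passing to a subsequence, we may assume $\lambda^-(\nabla u_j)\to0$ a.e. Fix $v$. For a.e.\ $x$, every finite limit point $F$ of $(\nabla u_j(x))_j$ satisfies $\lambda(F)\ge0$, and thus $\Gamma(F,\nabla v(x))\ge0$ by \eqref{ass:NM}. Along subsequences with $|\nabla u_j(x)|\to\infty$, the values $\Gamma(\nabla u_j(x),\nabla v(x))$ tend to $+\infty$ by \eqref{eq:Gamma}. Hence $\liminf_j\Gamma(\nabla u_j,\nabla v)\ge0$ a.e. By \eqref{eq:Gamma}, Fatou's lemma applies in \eqref{eq:compare}, and we obtain $\phi(v)\ge\limsup_j\phi(u_j)$. So $\phi(u_j)\to\inf\phi$. By Lemma \ref{lem:crit}, $\E(t)$ converges and the kinetic energy vanishes in the limit. Therefore $\E(t)\to\inf\phi$.

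(ii) Take a datum in the residual set of Theorem \ref{th:general}(i), and suppose that $\nabla u(t)\to F_\infty$ a.e. Since $u(t)$ is bounded in $H^1(\Omega)$, we have $u(t)\rightharpoonup u_\infty$ with $\nabla u_\infty=F_\infty$. Likewise, $\partial_FW(\nabla u(t))\rightharpoonup\partial_FW(F_\infty)$ in $L^2(\Omega)$. Lemma \ref{lem:crit} then gives $D\phi(u_\infty)=0$, and Theorem \ref{th:general}(i) gives $\lambda(\nabla u_\infty)\ge0$ a.e. By \eqref{ass:NM} and \eqref{eq:compare}, $u_\infty$ minimizes $\phi$. This contradicts the assumption and concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} G.~Andrews. On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$. \emph{J. Differential Equations} 35 (1980), 200--231.

\bibitem{AndrewsBall} G.~Andrews, J.~M.~Ball. Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity. \emph{J. Differential Equations} 44 (1982), 306--341.

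\bibitem{Ball} J.~M.~Ball. Some open problems in elasticity. In: \emph{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

\bibitem{BHJPS} J.~M.~Ball, P.~J.~Holmes, R.~D.~James, R.~L.~Pego, P.~J.~Swart. On the dynamics of fine structure. \emph{J. Nonlinear Sci.} 1 (1991), 17--70.

\bibitem{BallJames} J.~M.~Ball, R.~D.~James. Fine phase mixtures as minimizers of energy. \emph{Arch. Rational Mech. Anal.} 100 (1987), 13--52.

\bibitem{BallSenguel} J.~M.~Ball, Y.~\c{S}eng\"ul. Quasistatic nonlinear viscoelasticity and gradient flows. \emph{J. Dynam. Differential Equations} 27 (2015), 405--442.

\bibitem{DT} A.~DeSimone, L.~Teresi. Elastic energies for nematic elastomers. \emph{Eur. Phys. J. E} 29 (2009), 191--204.

\bibitem{FK} M.~Friedrich, M.~Kru\v z\'ik. On the passage from nonlinear to linearized viscoelasticity. \emph{SIAM J. Math. Anal.} 50 (2018), 4426--4456.

\bibitem{FD} G.~Friesecke, G.~Dolzmann. Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy. \emph{SIAM J. Math. Anal.} 28 (1997), 363--380.

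\bibitem{FM96} G.~Friesecke, J.~B.~McLeod. Dynamics as a mechanism preventing the formation of finer and finer microstructure. \emph{Arch. Rational Mech. Anal.} 133 (1996), 199--247.

\bibitem{FM97} G.~Friesecke, J.~B.~McLeod. Dynamic stability of non-minimizing phase mixtures. \emph{Proc. Roy. Soc. London A} 453 (1997), 2427--2436.

\bibitem{Jin} C.~Jin, R.~Ge, P.~Netrapalli, S.~M.~Kakade, M.~I.~Jordan. How to escape saddle points efficiently. \emph{Proc. Mach. Learn. Res.} 70 (2017), 1724--1732.

\bibitem{Machill} L.~Machill. Nonlinear relations of viscous stress and strain rate in nonlinear viscoelasticity. arXiv:2409.11882.

\bibitem{MOS} A.~Mielke, C.~Ortner, Y.~\c{S}eng\"ul. An approach to nonlinear viscoelasticity via metric gradient flows. \emph{SIAM J. Math. Anal.} 46 (2014), 1317--1347.

\bibitem{ParkPego} S.~Park, R.~L.~Pego. Convergence and non-convergence in a nonlocal gradient flow. arXiv:2308.04281.

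\bibitem{Pego} R.~L.~Pego. Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability. \emph{Arch. Rational Mech. Anal.} 97 (1987), 353--394.

\bibitem{Pipkin} A.~C.~Pipkin. The relaxed energy density for isotropic elastic membranes. \emph{IMA J. Appl. Math.} 36 (1986), 85--99.

\bibitem{Rybka} P.~Rybka. Dynamical modelling of phase transitions by means of viscoelasticity in many dimensions. \emph{Proc. Roy. Soc. Edinburgh A} 121 (1992), 101--138.

\bibitem{Serre} D.~Serre. Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible. \emph{Physica D} 48 (1991), 113--128.

\bibitem{SwartHolmes} P.~J.~Swart, P.~J.~Holmes. Energy minimization and the formation of microstructure in dynamic anti-plane shear. \emph{Arch. Rational Mech. Anal.} 121 (1992), 37--85.

\bibitem{Theil} F.~Theil. Young-measure solutions for a viscoelastically damped wave equation with nonmonotone stress-strain relation. \emph{Arch. Rational Mech. Anal.} 144 (1998), 47--78.

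\bibitem{Tzavaras} A.~E.~Tzavaras. Derivation of effective kinetic equations describing oscillations in viscoelasticity and in compressible Navier-Stokes. arXiv:2604.13330.

\bibitem{WT} M.~Warner, E.~M.~Terentjev. \emph{Liquid Crystal Elastomers}. Oxford University Press, 2003.

\end{thebibliography}

\end{document}
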